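\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Oreg}{\Omega_{\rm reg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Critical anisotropic $p$-Laplace equations: a short proof]{Critical anisotropic $p$-Laplace equations without finite energy: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<N$ and let $H$ be a uniformly convex norm on $\R^N$, of class $C^2$ away from the origin and not necessarily even. Le recently proved that every nonzero nonnegative solution $u\in W^{1,p}_\loc(\R^N)$ of
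\[
-\dv\big(H(\nabla u)^{p-1}\nabla H(\nabla u)\big)=u^{p^*-1}
\]
is a Sobolev bubble. We give a short direct proof. We test the usual Obata-type identity with a cutoff function evaluated, not at the point $x$, but at the center of the bubble tangent to $u$ at $x$. This gives a universal local estimate, and the classification follows by scaling. The proof uses no blow-up, no analysis of isolated singularities, no Pohozaev identity and no earlier classification theorem. The same estimate also yields the Schoen-type Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Fix $N\ge2$ and $1<p<N$. Let $H:\R^N\to[0,\infty)$ be convex, positively one-homogeneous and positive away from the origin. We do not require $H$ to be even, and we assume the following.

\smallskip
\noindent\textbf{Hypothesis (H).} $H\in C^2(\R^N\setminus\{0\})$ and, for some $0<\lambda\le\Lambda$,
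\[
\lambda\,\mathrm{Id}\le HD^2H+\nabla H\otimes\nabla H\le\Lambda\,\mathrm{Id}\qquad\text{on }\R^N\setminus\{0\}.
\]

Put $A=\nabla(H^p/p)$ and $H_0(x)=\sup_{H(\xi)\le1}\xi\cdot x$. The reflection $\hat H(\xi)=H(-\xi)$ also satisfies (H), and the corresponding objects are $\hat A(\xi)=-A(-\xi)$ and $\hat H_0(x)=H_0(-x)$. We study
\begin{equation}\label{eq_main}
-\dv A(\nabla u)=u^{p^*-1},\qquad u\ge0,\qquad p^*=\frac{Np}{N-p}.
\end{equation}
A \emph{local weak solution} in an open set $\Omega$ is a nonnegative $u\in W^{1,p}_\loc(\Omega)$ which satisfies \eqref{eq_main} in $\mathcal D'(\Omega)$. Following the notation of \cite{Le}, let
\[
p'=\frac p{p-1},\quad a=\frac{N-p}p,\quad b=\frac N{p'},\quad c=a^{1-p},\quad\alpha=ap',\quad K=\frac1{p'}\Big(\frac cN\Big)^{p'-1}.
\]
The \emph{bubbles} are the solutions
\[
U_{z,t}(x)=t^{-a}\Big(1+K\hat H_0\Big(\frac{x-z}t\Big)^{p'}\Big)^{-a},\qquad z\in\R^N,\ t>0.
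\]

For the Laplacian, Caffarelli, Gidas and Spruck \cite{CGS} showed that there are no other positive entire solutions. Under a finite-energy assumption the same was proved for the $p$-Laplacian in \cite{DMMS,Vet16,Sci}, and for general $H$ by Ciraolo, Figalli and Roncoroni \cite{CFR}. In the Euclidean case, integral methods removed this assumption for restricted ranges of $p$ \cite{CMR,Ou,Vet24}, or replaced it by other conditions at infinity \cite{CG}. The full range was reached by Zhang \cite{Zha} for the Euclidean norm, by Le \cite{Le} under Hypothesis (H), and by He, Sun and Wang \cite{HSW} on manifolds of nonnegative Ricci curvature.

These last three proofs first establish a Harnack inequality of Schoen type by a contact argument, and then deduce the classification. In \cite{Le} this requires a sharp bound for a $P$-function, the rigidity of bounded solutions, a two-term expansion at isolated singularities, a Pohozaev identity, an integral bootstrap and the theorem of \cite{CFR}. Here we replace all of these by one local integral estimate.

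\subsection{Why the usual cutoff fails, and what replaces it}

If $u$ is a positive solution, then $w=u^{-1/a}$ solves
\begin{equation}\label{eq_w}
\dv X=P,\qquad\text{where}\quad X=\hat A(\nabla w),\quad h=\hat H(\nabla w)^p,\quad P=\frac{bh+\gamma}w,
\end{equation}
with $\gamma=c$. We allow any constant $\gamma>0$, so that $w$ and $x$ can be rescaled independently. The goal is to show that the trace-free matrix
\[
E=DX-\frac PN\,\mathrm{Id},\qquad (DX)_{ij}=\partial_jX_i,
\]
vanishes. It satisfies the Obata-type identity $\dv(w^{1-N}EX)=w^{1-N}\tr(E^2)$. Testing with an ordinary cutoff $\eta^2$ leaves the error $\int w^{1-N}|X|^2|\nabla\eta|^2$. This error is present even when $u$ is a bubble, and it is hard to control where $u$ concentrates.

At each point $x$, exactly one bubble has the same value and gradient as $u$. Its center is
\[
Y(x)=x-\frac{N}{P(x)}X(x).
\]
The map $Y$ is constant when $u$ is a bubble, and in general $|DY|\le C|E|/P$. The cutoff $\eta\circ Y$ therefore produces an error which is \emph{quadratic} in $E$ and carries the factor $|Y-x|$. Where $P$ is large this factor is small, and the error is absorbed. Elsewhere the singular weight is harmless, and the standard $L^2$ estimate for $DX$ suffices.

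\emph{Relation to earlier work.} Sections \ref{sec_prelim} and \ref{sec_bochner} contain known material, included to keep the proof self-contained. The identity for $E$ descends from Obata \cite{Oba} and Serrin and Zou \cite{SZ}. Versions of it are used in \cite{CFR,Ou,Zha,Le,HSW}, and Ou \cite{Ou} tests it with powers of $P$. The reflected norm and the symmetrization of $E$ are handled as in \cite{CFR,Zha,Le}. The Sobolev regularity of $X$ is due to \cite{ACF,GM}; we prove it by the truncation argument found in \cite[Lemma 2.5]{HSW}. For the Laplacian, assigning to a point its tangent bubble is Epstein's classical construction \cite{Eps}. To our knowledge, the use of $Y$ inside the cutoff and the resulting proof of Theorem \ref{thm_local} are new.

\subsection{Main results}

Hypothesis (H) is assumed throughout. The classification is \cite[Theorem 1.1]{Le}.

\begin{theorem}\label{thm_main}
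Every local weak solution of \eqref{eq_main} in $\R^N$ is either identically zero or equal to $U_{z,t}$ for some $z\in\R^N$ and $t>0$.
\end{theorem}

We deduce it from the following estimate, in which $B_r$ is the Euclidean ball of radius $r$ centered at the origin.

\begin{theorem}\label{thm_local}
Let $k\ge(N-1)/(p-1)$ and $\gamma>0$. If $w\in C^1(B_2)$ solves \eqref{eq_w} weakly and $0<w\le1$, then
\[
\int_{B_{1/2}}\big(P^{k+2}+w^{1-N}P^k|E|^2\big)\,dx\le C,
\]
where $C$ depends only on $N$, $p$, $H$ and $k$.
\end{theorem}

Although it is not needed for Theorem \ref{thm_main}, we also recover the Harnack inequality \cite[Theorem 1.2]{Le}. Let $\mathcal W_R(x_0)=\{x:H_0(x-x_0)<R\}$.

\begin{theorem}\label{thm_schoen}
There is $C=C(N,p,H)$ such that every local weak solution of \eqref{eq_main} in $\mathcal W_{3R}(x_0)$ satisfies
\[
\Big(\sup_{\mathcal W_R(x_0)}u\Big)\Big(\inf_{\mathcal W_{2R}(x_0)}u\Big)^{p-1}\le CR^{p-N}.
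\]
\end{theorem}

\subsection{Organization}

Section \ref{sec_prelim} recalls basic facts about $H$ and about solutions, and Section \ref{sec_bochner} derives the identity for $E$. Section \ref{sec_local}, the core of the paper, proves Theorem \ref{thm_local}. Theorems \ref{thm_main} and \ref{thm_schoen} follow in Sections \ref{sec_main} and \ref{sec_schoen}.

\section{Preliminaries}\label{sec_prelim}

Unless stated otherwise, $C$ denotes a positive constant depending only on $N$, $p$, $H$ and, when it appears, $k$. In particular $C$ never depends on $\gamma$. Matrices carry the Frobenius norm.

\subsection{The norm and the operator}

The functions $H$ and $H_0$ are comparable to the Euclidean norm. The field $A$ is continuous and positively homogeneous of degree $p-1$, and $A(\xi)\cdot\xi=H(\xi)^p$. For $\xi\ne0$ the matrix $DA=H^{p-2}\big((p-1)\nabla H\otimes\nabla H+HD^2H\big)$ is symmetric. Hypothesis (H) and Euler's identity give
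\begin{equation}\label{eq_ell}
C^{-1}|\xi|^{p-2}\,\mathrm{Id}\le DA(\xi)\le C|\xi|^{p-2}\,\mathrm{Id},\qquad DA(\xi)\xi=(p-1)A(\xi).
\end{equation}
Hence $A$ is strictly monotone. The Legendre transform of the strictly convex, superlinear $C^1$ function $H^p/p$ is $H_0^{p'}/p'$. It follows that $H_0^{p'}\in C^1(\R^N)$ and
\begin{equation}\label{eq_dual}
A\big(\nabla(H_0^{p'}/p')(x)\big)=x,\qquad H_0(A(\xi))^{p'}=H(\xi)^p.
\end{equation}
The same statements hold for $\hat H$, $\hat A$ and $\hat H_0$.

\subsection{Regularity and comparison}

We quote two classical results. Neither requires $A$ to be odd.

\begin{itemize}
\item[(R1)] (Serrin \cite{Ser}.) Let $u\ge0$ be a $W^{1,p}_\loc$ weak solution of $-\dv A(\nabla u)=Vu^{p-1}$ in a connected open set, with $V\in L^s_\loc$ for some $s>N/p$. Then $u$ is locally bounded and continuous, and by the Harnack inequality either $u\equiv0$ or $u>0$.
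\item[(R2)] (DiBenedetto \cite{DiB}, Tolksdorf \cite{Tol}.) A locally bounded $W^{1,p}_\loc$ weak solution of $-\dv A(\nabla u)=f$ with $f\in L^\infty_\loc$ is of class $C^1$.
\end{itemize}

\begin{lemma}\label{lem_reg}
A local weak solution of \eqref{eq_main} in a connected open set is of class $C^1$, and it is either positive or identically zero.
\end{lemma}

\begin{proof}
We perform one step of the Brezis--Kato argument \cite{BK}. Put $V=u^{p^*-p}\in L^{N/p}_\loc$, $u_j=\min\{u,j\}$ and $v_j=u\,u_j^{(p^*-p)/p}$. Test \eqref{eq_main} with $\varphi^pu\,u_j^{p^*-p}$, where $0\le\varphi\in C_c^\infty$. The inequalities of Young, Sobolev and H\"older give
\[
\|\varphi v_j\|_{p^*}^p\le C\int V(\varphi v_j)^p+C\int|\nabla\varphi|^pv_j^p
\le C\|V\|_{L^{N/p}(\operatorname{supp}\varphi)}\|\varphi v_j\|_{p^*}^p+C\int|\nabla\varphi|^pu^{p^*}.
\]
If the support of $\varphi$ is small, the first term on the right is absorbed. Letting $j\to\infty$ gives $u^{p^*/p}\in L^{p^*}_\loc$. Thus $V\in L^s_\loc$ with $s=Np^*/p^2>N/p$, and (R1) and (R2) apply.
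\end{proof}

\begin{lemma}\label{lem_lower}
If $u$ is a positive solution of \eqref{eq_main} in $\R^N$, then $\inf_{\R^N}(1+|x|)^\alpha u(x)>0$.
\end{lemma}

\begin{proof}
Let $\mu=\kappa\hat H_0^{-\alpha}$ with $\kappa=\min_{\{\hat H_0\le1\}}u>0$. By \eqref{eq_dual} for $\hat H$, we have $A(\nabla\mu)=-(\alpha\kappa)^{p-1}\hat H_0^{-N}x$, and this field is divergence-free away from the origin. For $\varepsilon>0$, the function $\varphi=(\mu-\varepsilon-u)^+$, restricted to $\{\hat H_0>1\}$, is Lipschitz and has compact support in that set. Therefore
\[
\int\big(A(\nabla\mu)-A(\nabla u)\big)\cdot\nabla\varphi=-\int u^{p^*-1}\varphi\le0.
\]
Strict monotonicity of $A$ forces $\varphi=0$. Hence $u\ge\mu$ in $\{\hat H_0>1\}$.
\end{proof}

\section{The transformed equation and the integral identity}\label{sec_bochner}

Let $u$ be a positive solution of \eqref{eq_main} and let $w=u^{-1/a}$. Since $(a+1)(p-1)=b$ and $a(p^*-1)=b+1$, we have $A(\nabla u)=-c^{-1}w^{-b}X$ and $u^{p^*-1}=w^{-b-1}$. Thus \eqref{eq_main} reads $\dv(w^{-b}X)=cw^{-b-1}$. As $w\in C^1$ and $X\cdot\nabla w=h$, this is \eqref{eq_w} with $\gamma=c$.

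In the rest of this section $w\in C^1(\Omega)$ is any positive weak solution of \eqref{eq_w}, with any $\gamma>0$. The function $P$ is continuous and positive. Since $bh\le wP$,
\begin{equation}\label{eq_basic}
|\nabla w|\le C(wP)^{1/p},\qquad|X|\le C(wP)^{1/p'}.
\end{equation}
Let $\Oreg=\{\nabla w\ne0\}=\{X\neq0\}$.

\begin{lemma}\label{lem_algebra}
We have $X,h,P\in W^{1,2}_\loc(\Oreg)$. Almost everywhere in $\Oreg$, $\tr E=0$ and
\begin{gather}
|E|^2\le C\tr(E^2),\label{eq_coercive}\\
w\nabla P=NE^{\mathsf T}\nabla w,\qquad|X||\nabla P|\le CP|E|,\label{eq_gradP}\\
\nabla P\cdot EX\ge0,\qquad\nabla h\cdot(DX)X\ge0.\label{eq_signs}
\end{gather}
\end{lemma}

\begin{proof}
Near a point of $\Oreg$, the values of $\nabla w$ lie in a closed ball on which $\hat A$ is $C^1$ and uniformly elliptic. A difference quotient $\delta_\tau w$ is bounded and solves $\dv(\mathcal B_\tau\nabla\delta_\tau w)=\delta_\tau P$, where $\mathcal B_\tau$ is bounded and elliptic and $\delta_\tau P$ is bounded in $H^{-1}$, all uniformly in $\tau$. The Caccioppoli inequality gives $w\in W^{2,2}_\loc(\Oreg)$, and the chain rule applies to $X$, $h$ and $P$.

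Put $\mathcal A=D\hat A(\nabla w)$. Then $DX=\mathcal AD^2w$, $\tr DX=P$, and $\mathcal A\nabla w=(p-1)X$ by \eqref{eq_ell}. Hence
\[
E=\mathcal A^{1/2}T\mathcal A^{-1/2},\qquad\text{where }T=\mathcal A^{1/2}D^2w\,\mathcal A^{1/2}-\frac PN\mathrm{Id}\text{ is symmetric}.
\]
So $\tr(E^2)=|T|^2$, and \eqref{eq_coercive} holds because the condition number of $\mathcal A$ is bounded by \eqref{eq_ell}. Next,
\begin{equation}\label{eq_gradh}
\nabla h=p\,D^2w\,X=p'(DX)^{\mathsf T}\nabla w.
\end{equation}
Differentiating $wP=bh+\gamma$ and using $bp'=N$ gives the identity in \eqref{eq_gradP}. The inequality there then follows from \eqref{eq_basic}. Finally,
\[
\nabla P\cdot EX=\frac Nw\nabla w\cdot E^2X=\frac{N\,|T\mathcal A^{1/2}\nabla w|^2}{(p-1)w},\qquad
\nabla h\cdot(DX)X=p\,|\mathcal A^{1/2}D^2w\,X|^2.\qedhere
\]
\end{proof}

On any open set where $X$ and $P$ belong to $W^{1,2}_\loc$, every compactly supported vector field $Z\in W^{1,2}$ satisfies
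\begin{equation}\label{eq_parts}
\int\tr(DX\,DZ)=\int\dv X\,\dv Z=-\int\nabla P\cdot Z.
\end{equation}
For smooth $Z$ this follows by integrating by parts, and the general case follows by density.

\begin{lemma}\label{lem_stress}
The set $\Omega\setminus\Oreg$ has measure zero, and $X,P\in W^{1,2}_\loc(\Omega)$. For every Lipschitz function $\varphi$ with compact support in $\Omega$,
\begin{equation}\label{eq_stress}
\int\varphi^2|DX|^2\le C\int\big(\varphi^2P^2+|\nabla\varphi|^2|X|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_\varepsilon$ be smooth and nondecreasing, with $\theta_\varepsilon=0$ on $[0,\varepsilon]$, $\theta_\varepsilon=1$ on $[2\varepsilon,\infty)$ and $\theta_\varepsilon'\le2/\varepsilon$. Apply \eqref{eq_parts} in $\Oreg$ to $Z=\varphi^2\theta_\varepsilon(h)X$. By \eqref{eq_signs} the term containing $\theta'_\varepsilon$ is nonnegative, so
\[
\int\varphi^2\theta_\varepsilon(h)\tr\big((DX)^2\big)\le\int\theta_\varepsilon(h)\big(2|\varphi||\nabla\varphi||X||DX|+\varphi^2|X||\nabla P|\big).
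\]
We have $|DX|^2=|E|^2+P^2/N\le C\tr((DX)^2)$ by \eqref{eq_coercive}, and $|X||\nabla P|\le CP|DX|$ by \eqref{eq_gradP}. Using Young's inequality and letting $\varepsilon\to0$, we obtain \eqref{eq_stress} with the left-hand integral taken over $\Oreg$.

The fields $\theta_\varepsilon(h)X$ vanish near $\Omega\setminus\Oreg$ and converge uniformly to $X$. By \eqref{eq_gradh}, their derivatives are bounded on $\Oreg$ by $C(1+h\theta_\varepsilon'(h))|DX|\le C|DX|$. Hence $X\in W^{1,2}_\loc(\Omega)$. Now $DX=0$ almost everywhere on $\{X=0\}$, whereas $\tr DX=P>0$, so this set is null. Finally $h=\hat H_0(X)^{p'}$ is a $C^1$ function of $X$, so $P\in W^{1,2}_\loc(\Omega)$.
\end{proof}

In particular, the conclusions of Lemma \ref{lem_algebra} hold almost everywhere in $\Omega$.

\begin{proposition}\label{prop_identity}
For every $\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ with compact support,
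\begin{equation}\label{eq_identity}
\int w^{1-N}\big(\psi\tr(E^2)+\nabla\psi\cdot EX\big)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=w^{1-N}\psi X$. By \eqref{eq_parts} and \eqref{eq_gradP},
\[
\int\tr(E\,DZ)=-\frac{N-1}N\int\nabla P\cdot Z=(1-N)\int w^{-N}\psi\,\nabla w\cdot EX.
\]
On the other hand $\tr(E\,DX)=\tr(E^2)$, so the product rule gives
\[
\tr(E\,DZ)=w^{1-N}\big(\psi\tr(E^2)+\nabla\psi\cdot EX\big)+(1-N)w^{-N}\psi\,\nabla w\cdot EX.\qedhere
\]
\end{proof}

\section{The local estimate}\label{sec_local}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Let $\eta(x)=(1-|x|)^+$, a $1$-Lipschitz function on $\R^N$, and let $m=(p+2/k)(k+2)$. All integrals in this proof are over $B_1$. We shall bound
\[
I=\int\eta^mw^{1-N}P^k|E|^2\qquad\text{and}\qquad J=\int\eta^mP^{k+2}.
\]
Both are finite by Lemma \ref{lem_stress}.

\emph{Step 1: the cutoff.} Put
\[
Y=x-\frac NPX,\qquad\rho=|Y-x|=\frac{N|X|}P.
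\]
The map $Y$ is continuous and belongs to $W^{1,2}_\loc(B_2)$. By the definition of $E$ and by \eqref{eq_gradP},
\begin{equation}\label{eq_DY}
DY=-\frac NPE+\frac N{P^2}X\otimes\nabla P,\qquad|DY|\le C\frac{|E|}P.
\end{equation}
By \eqref{eq_basic}, $\rho^pP\le Cw^{p-1}$. Since $w\le1$ and $k(p-1)\ge N-1$, it follows that
\begin{equation}\label{eq_weight}
w^{1-N}P^k\rho^{kp}\le C.
\end{equation}
Define
\[
\zeta=\min\big\{2\eta,\ \max\{\eta/2,\ \eta\circ Y\}\big\}\in W^{1,2}(B_2),
\]
so that $\eta/2\le\zeta\le2\eta$. As $|\eta\circ Y-\eta|\le\rho$, we have $\zeta=\eta\circ Y$ on the open set $\{\rho<\eta/2\}$. Hence $|\nabla\zeta|\le|DY|+2\chi_{\{\rho\ge\eta/2\}}$ almost everywhere. Together with \eqref{eq_DY} and $|X|=\rho P/N$, this gives
\begin{equation}\label{eq_error}
|\nabla\zeta\cdot EX|\le C\rho\,|E|\big(|E|+P\chi_{\{\rho\ge\eta/2\}}\big).
\end{equation}

\emph{Step 2: $I$ is bounded by a small power of $J$.} Take $\psi=P^k\zeta^m$ in \eqref{eq_identity}. The term in which $P^k$ is differentiated is nonnegative by \eqref{eq_signs}. Dropping it and using \eqref{eq_coercive} and \eqref{eq_error}, we get
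\[
I\le C_1\int\eta^{m-1}w^{1-N}P^k\rho\,|E|\big(|E|+P\chi_{\{\rho\ge\eta/2\}}\big)
\]
with $C_1=C_1(N,p,H,k)\ge1$. Let $\varepsilon=1/(2C_1)$. The set $\{\rho<\varepsilon\eta\}$ contributes at most $I/2$ to the right-hand side. On the set $\{\rho\ge\varepsilon\eta\}$, \eqref{eq_weight} and $kp>1$ give
\[
w^{1-N}P^k\rho\le C\rho^{1-kp}\le C\eta^{1-kp}.
\]
Since $|E|(|E|+P)\le C|DX|^2$, we conclude that
\[
I\le C\int\eta^{m-kp}|DX|^2.
\]
Now apply \eqref{eq_stress} with $\varphi=\eta^{(m-kp)/2}$. We have $|X|\le CP^{1/p'}\le C(1+P)$, and $m-kp-2=2m/(k+2)$ by the choice of $m$. H\"older's inequality then gives
\begin{equation}\label{eq_IJ}
I\le C\int\eta^{2m/(k+2)}(1+P^2)\le C\big(1+J^{2/(k+2)}\big).
\end{equation}

\emph{Step 3: $J$ is bounded by $I$.} Test $\dv X=P$ with $\eta^mP^{k+1}$. Using \eqref{eq_gradP} and $|X|\le CP^{1/p'}$, we find
\begin{align*}
J&=-(k+1)\int\eta^mP^kX\cdot\nabla P-m\int\eta^{m-1}P^{k+1}X\cdot\nabla\eta\\
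&\le C\int\eta^mP^{k+1}|E|+C\int\eta^{m-1}P^{k+2-1/p}.
\end{align*}
The first integral in the last line is at most $(IJ)^{1/2}$, because $w^{1-N}\ge1$. Let $s=1-\frac1{p(k+2)}$. Since $m\ge p(k+2)$, we have $m-1\ge ms$, so the second integral is at most $\int(\eta^mP^{k+2})^s\le CJ^s$. As $s<1$, Young's inequality yields $J\le C(1+I)$.

Combining this with \eqref{eq_IJ} gives $J\le C(1+J^{2/(k+2)})$. Hence $J\le C$, and then $I\le C$. Since $\eta\ge1/2$ on $B_{1/2}$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

If $w$ solves \eqref{eq_w} and $R,S>0$, then $\tilde w(y)=w(Ry)/S$ also solves \eqref{eq_w}, with
\begin{equation}\label{eq_scaling}
\tilde\gamma=\Big(\frac RS\Big)^p\gamma,\qquad\tilde P(y)=\frac{R^p}{S^{p-1}}P(Ry),\qquad\tilde E(y)=\frac{R^p}{S^{p-1}}E(Ry).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_reg} we may assume that $u$ is positive and of class $C^1$. Let $w=u^{-1/a}$ and $k=(N-1)/(p-1)$. By Lemma \ref{lem_lower} there is $M$, depending on $u$, such that $w\le MR^{p'}$ in $B_{2R}$ for all $R\ge1$. Apply Theorem \ref{thm_local} to $\tilde w$ with $S=MR^{p'}$. Since $R^p/S^{p-1}=M^{1-p}$ does not depend on $R$, we obtain
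\[
\int_{B_{R/2}}w^{1-N}P^k|E|^2\le C_M\,R^{N-p'(N-1)}=C_M\,R^{-\alpha}.
\]
Letting $R\to\infty$ shows that $E=0$ almost everywhere.

By \eqref{eq_gradP}, $P$ is then a positive constant, say $P=c/t$. Thus $DX=\frac c{Nt}\mathrm{Id}$, and $X=\frac c{Nt}(x-z)$ for some $z\in\R^N$. Since $h=\hat H_0(X)^{p'}$ by \eqref{eq_dual}, and $\frac bc(\frac cN)^{p'}=K$,
\[
w=\frac{c+bh}P=t\Big(1+K\hat H_0\Big(\frac{x-z}t\Big)^{p'}\Big).
\]
Therefore $u=w^{-a}=U_{z,t}$.
\end{proof}

\section{The Schoen-type estimate}\label{sec_schoen}

\begin{lemma}\label{lem_center}
If $w\in C^1(B_2)$ solves \eqref{eq_w} weakly and $0<w\le1$, then $\gamma\le Cw(0)$ with $C=C(N,p,H)$.
\end{lemma}

\begin{proof}
Fix $k\ge(N-1)/(p-1)$, depending only on $N$ and $p$, so large that
\[
\sigma=1-\frac N{p(k+2)}>0\qquad\text{and}\qquad\delta=\sigma(N-2+\alpha)-(N-2)>0.
\]
The function $f=w^{1/p'}$ satisfies $|\nabla f|^p\le CP$ by \eqref{eq_basic}. Theorem \ref{thm_local} and Morrey's inequality give $f(x)\le f(0)+C|x|^\sigma$ in $B_{1/2}$. With $r_0=\frac12f(0)^{1/\sigma}\le\frac12$, we thus have
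\begin{equation}\label{eq_holder}
f\le Cr^\sigma\quad\text{in }B_r\qquad\text{for }r_0\le r\le1/2.
\end{equation}
Let $g=P^{k/2+1/p'}$. By \eqref{eq_gradP} and \eqref{eq_basic},
\[
|\nabla g|^2\le Cw^{-2/p'}P^k|E|^2=Cf^{N-2+\alpha}\,w^{1-N}P^k|E|^2.
\]
Theorem \ref{thm_local} and \eqref{eq_holder} give $\int_{B_r}|\nabla g|^2\le Cr^{N-2+\delta}$ for $r_0\le r\le1/2$. Write $g_r$ for the mean of $g$ over $B_r$. For such $r$, and for $r/2\le r'\le r$, the Poincar\'e inequality gives $|g_{r'}-g_r|\le Cr^{\delta/2}$. Also $g_{1/2}\le C$ by Theorem \ref{thm_local}. Summing over dyadic radii, we get $g_{r_0}\le C$. On $B_{r_0}$, \eqref{eq_holder} gives $w\le Cw(0)$, so $P\ge\gamma/w\ge\gamma/(Cw(0))$ there. Hence $\gamma/w(0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_schoen}]
We may assume that $u>0$. Let $w=u^{-1/a}$ and $S=\sup_{\mathcal W_{2R}(x_0)}w<\infty$, and put $r=R/(2\max_{|y|=1}H_0(y))$. If $x\in\mathcal W_R(x_0)$, then $x+B_{2r}\subset\mathcal W_{2R}(x_0)$. Lemma \ref{lem_center}, applied to $y\mapsto w(x+ry)/S$, and \eqref{eq_scaling} give $c(r/S)^p\le Cw(x)/S$. Thus $w(x)S^{p-1}\ge R^p/C$. Raising this to the power $-a$ and using $ap=N-p$ proves the theorem.
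\end{proof}

\end{document}
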